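\documentclass[leqno]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

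\title[The fluctuating Boltzmann equation]
{The fluctuating Boltzmann equation with correlated collision noise:
global solutions and the small noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear fluctuating Boltzmann equation on
$\T^d\times\R^d$, $d\ge2$:
\[
 df+v\cdot\nabla_xf\,dt=Q(f)\,dt+\int_ZG(f;z)\,\cM(dt,dz),
\]
where $\cM$ is a compensated Poisson measure or a Gaussian white noise.
The coefficient $G$ is the one dictated by the collision statistics,
after it has been mollified, restricted to collisions of bounded energy
and cross section, and reduced where a correlation cell holds too few
particles. It respects the collision invariants, and the operator $Q$ is
not modified. We prove that nonnegative martingale solutions exist on
every time interval, for all DiPerna--Lions kernels and all data of
finite mass, energy and entropy. For correlated noise, this answers a
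question of Wu. As the noise vanishes, subsequences converge in law, in
the strong $L^1$ topology, to renormalized solutions of the Boltzmann
equation. We also identify the Gaussian fluctuations around a Maxwellian.
The proofs rest on stochastic velocity averaging and on an estimate of
Hellinger type in which the collision operator absorbs the It\^o
correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to solve, for large data, a Boltzmann
equation in which the collisions themselves are random. The classical
equation describes the mean behaviour of a dilute gas. A gas of finitely
many particles fluctuates around that mean, because the number of
collisions of a given type is a random variable. Bixon and Zwanzig
\cite{BZ} and Fox and Uhlenbeck \cite{FU} modelled this effect by adding
a Gaussian force to the linearised equation. For hard spheres and short
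times, Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS}
derived the linear fluctuation equation from Newtonian dynamics, together
with a large deviation functional of Poissonian form. Wu \cite{Wu1} has
proposed a closed nonlinear stochastic partial differential equation
(SPDE) that formally contains both.

To write it down, let $d\ge2$ and $\D=\T^d\times\R^d$. A collision is a
point $c=(x,v,v_*,\sigma)$ of $\cC=\D\times\R^d\times\bS^{d-1}$, with
outgoing velocities
\[
 v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad
 v_*'=\tfrac12(v+v_*)-\tfrac12|v-v_*|\sigma .
\]
We use the customary notation $f,f_*,f',f_*'$ for the values of
$f(x,\cdot)$ at the four velocities. Put
$\Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*$, and define
$\Delta^*$ by $\int_\D\varphi\,\Delta^*j=\int_\cC j\,\Delta\varphi$. The
collision operator is $Q(f)=\Delta^*(\frac12Bff_*)=Q^+(f)-Q^-(f)$, where
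\[
 Q^+(f)=\int Bf'f_*'\,dv_*\,d\sigma,\qquad
 Q^-(f)=\int Bff_*\,dv_*\,d\sigma,\qquad B=B(v-v_*,\sigma).
\]
Let $Z=\cC\times(0,\infty)$, with points $z=(y,u)$. Wu's equation reads
\begin{equation}\label{formal}
 df+v\cdot\nabla_xf\,dt=Q(f)\,dt
 +\eps\int_Z\Delta^*(\mathrm{Dirac}_y)\,
 \one_{\{u\le (Bff_*)(y)/2\eps\}}\,\cM(dt,dz),
\end{equation}
where $\eps$ is the mass of one particle. We consider two choices of the
noise $\cM$ on $(0,T)\times Z$, where $T>0$ is arbitrary:
\begin{itemize}
\item[(P)] a compensated Poisson random measure with intensity $dt\,dz$,
as in \cite{Wu1};
\item[(G)] a Gaussian white noise, which gives the nonlinear
Boltzmann--Langevin equation.
\end{itemize}

Equation \eqref{formal} is only formal. As observed in \cite{Wu1}, its
first jump subtracts Dirac masses from a density. Mollified jumps can
still make the density negative, and what is missing is a local capacity
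constraint. For this reason \cite{Wu1} replaces \eqref{formal} by a
finite-dimensional jump process. A continuum solution theory that keeps
both nonnegativity and the collision invariants is stated as an open
problem in \cite{Wu2}. The same paper proposes the construction of
nonnegative solutions in case (G), with regularised coefficient and noise.

We treat both cases, for noise with a positive correlation length. The
equation is
\begin{equation}\label{FB}
 df+v\cdot\nabla_xf\,dt=Q(f)\,dt+\int_ZG(f;z)\,\cM(dt,dz),
 \qquad f|_{t=0}=f_0,
\end{equation}
with
\begin{equation}\label{G}
 G(f;y,u)=\eps\,\Delta^*\bigl[\kappa(y,\cdot)\,\theta_f\,
 \chi_{Bff_*/2\eps}(u)\bigr],\qquad
 \theta_f=\min\Bigl\{1,\frac f\delta,\frac{f_*}\delta,
 \frac{f'}\delta,\frac{f_*'}\delta\Bigr\}.
\end{equation}
Here $\kappa(y,\cdot)$ replaces the Dirac mass at $y$, and $\chi_r$
replaces $\one_{[0,r]}$. The factor $\theta_f$, with $\delta>0$, is the
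capacity constraint. Let $\Gamma$ be the group of order four generated by
the involutions
\[
 \iota_1c=(x,v_*,v,-\sigma),\qquad
 \iota_2c=\bigl(x,v',v_*',(v-v_*)/|v-v_*|\bigr),
\]
and put $\cK_r=\{c:|v|^2+|v_*|^2\le r^2,\ B\le r\}$. The following
conditions are in force throughout.

\begin{itemize}
\item[($C_B$)] The kernel $B(w,\sigma)\ge0$ is locally integrable and
depends only on $|w|$ and $w\cdot\sigma$. For every $N$,
\[
 \int_{|v|\le N}\int B(v-v_*,\sigma)\,d\sigma\,dv=o(|v_*|^2)
 \quad\text{as }|v_*|\to\infty .
\]
\item[($C_0$)] $f_0\ge0$ and $\int_\D f_0(1+|v|^2+|\log f_0|)<\infty$.
\item[($C_G$--1)] The function $\kappa\ge0$ is measurable. There are
$R,\Xi>0$ such that, for all values of the free variables and all
$\iota\in\Gamma$,
\[
 \int\kappa(y,c)\,dy\le\one_{\cK_R}(c),\qquad
 \int\kappa(y,\iota c)\,dv_*\,d\sigma\le\Xi .
\]
\item[($C_G$--2)] The function $(r,u)\mapsto\chi_r(u)$ is measurable,
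$\chi_0=0$, and for some $\Lambda\ge1$,
\[
 \|\chi_r-\chi_s\|_{L^2(0,\infty)}\le\Lambda|\sqrt r-\sqrt s|,
 \qquad r,s\ge0 .
\]
In case (P) we also require $0\le\chi_r\le1$.
\item[($C_G$--3)] $\lambda:=\eps\,\Xi\Lambda^2/\delta\le2^{-12}$.
\end{itemize}
Conditions ($C_B$) and ($C_0$) are those of DiPerna and Lions \cite{DL}.
They allow hard spheres, as well as hard and soft potentials with angular
cutoff.

\begin{remark}[the basic example]\label{example}
Let $\kappa(y,c)$ be $\one_{\cK_R}(c)$ times a symmetric mollifier on
$\cC$ at scale $\ell\le1$. Then $\Xi=C\ell^{-2d}$, so $\eps\Xi$ is
comparable to the density of one particle in a phase space cell of side
$\ell$. Condition ($C_G$--3) thus asks that $\delta$ correspond to a
fixed number of particles per cell. It does not involve $f_0$, $T$ or $R$.
Two admissible profiles are
\begin{equation}\label{profiles}
 \chi_r(u)=\chi(u/r),\quad\chi\in C^1_c([0,\infty);[0,1]),
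 \qquad\text{and, in case (G),}\quad\chi_r=\sqrt r\,\one_{(0,1)},
\end{equation}
with $\Lambda=1\vee2\|u\chi'\|_{L^2}$ and $\Lambda=1$, respectively. The
second gives the classical amplitude $(\eps Bff_*/2)^{1/2}$. For both,
the normalised covariance
\[
 \mathcal V_f(\varphi)=\eps^{-1}
 \Bigl\|\int_\D G(f;\cdot)\,\varphi\Bigr\|_{L^2(Z)}^2
\]
is independent of $\eps$. Suppose $f>0$ and
$Bff_*|\Delta\varphi|^2\in L^1(\cC)$. Let $\delta,\ell,1/R\to0$ and, for
the first profile, $\chi\to\one_{[0,1]}$ in $L^2$. Since mollifiers tend
strongly to the identity on $L^2$, we get
$\mathcal V_f(\varphi)\to\frac12\int_\cC Bff_*|\Delta\varphi|^2$. This is
the covariance in \eqref{formal} and in \cite{BGSS}.
\end{remark}

We interpret \eqref{FB} along characteristics, writing
$f^\sharp(t,x,v)=f(t,x+tv,v)$. The entropy and its dissipation are
\[
 H(f)=\int_\D f\log f,\qquad D(f)=\frac14\int_\cC B\,\fd_f,\qquad
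 \fd_f=(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\in[0,\infty],
\]
where $\fd_f=0$ if both products vanish. Finally, set
$\varrho=\eps\,\Xi\Lambda^2R^{d+1}$ and $C_d=16|\bS^{d-1}|^2/d$.

\begin{definition}[martingale solution]\label{def}
A martingale solution of \eqref{FB} consists of a filtered probability
space, a noise $\cM$ relative to the filtration, and a predictable
function $f=f(\omega,t,x,v)\ge0$ with the following properties.

(i) For a.e.~$(\omega,x,v)$, the functions $Q^\pm(f)^\sharp$ and
$\|G(f)^\sharp\|_{L^2(Z)}^2$ are integrable on $(0,T)$, and for a.e.~$t$,
\begin{equation}\label{mild}
 f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp\,ds
 +\int_0^t\!\!\int_ZG(f;z)^\sharp\,\cM(ds,dz).
\end{equation}

(ii) Almost surely, $\partial_t\int f\,dv+\operatorname{div}_x\int
vf\,dv=0$ in distributions, and for a.e.~$t$,
\[
 \int_\D(1,v)f(t)=\int_\D(1,v)f_0,\qquad
 \int_\D|v|^2f(t)\le\int_\D|v|^2f_0 .
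\]

(iii) For a.e.~$t$,
\begin{equation}\label{entropy}
 E\,H(f(t))+(1-16\lambda)\,E\int_0^tD(f)\,ds
 \le H(f_0)+C_d\,\varrho\,\|f_0\|_{L^1}\,t .
\end{equation}
\end{definition}

\begin{theorem}[global existence]\label{thm1}
Suppose ($C_B$), ($C_0$) and ($C_G$--1)--($C_G$--3) hold. In each of the
cases (P) and (G), and for every $T>0$, the SPDE \eqref{FB} has a
martingale solution.
\end{theorem}

The next result is a law of large numbers. It allows all the
regularisations to be removed as $\eps\to0$.

\begin{theorem}[small noise limit]\label{thm2}
Let $f_n$ be any martingale solutions with datum $f_0$ and parameters
$(\eps_n,\delta_n,\kappa_n,\chi^n)$ such that $\lambda_n+\varrho_n\to0$.
Their laws are tight on $L^1((0,T)\times\D)$ with the norm topology. Any
subsequential limit in law $f$ is almost surely a renormalized solution
of the Boltzmann equation: $Q^\pm(f)/(1+f)$ is locally integrable and
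\[
 (\partial_t+v\cdot\nabla_x)\log(1+f)=\frac{Q(f)}{1+f},\qquad
 f|_{t=0}=f_0 .
\]
It satisfies (ii) and (iii) of Definition \ref{def} with
$\lambda=\varrho=0$.
\end{theorem}

Our last theorem concerns the next order at the Maxwellian
$\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$. We denote the linearised collision
operator by $\cL\varphi=\int B\mu_*\Delta\varphi\,dv_*\,d\sigma$.

\begin{theorem}[Gaussian fluctuations]\label{thm3}
Suppose in addition that $\int B(w,\sigma)\,d\sigma\le C(1+|w|)$. Fix
$\kappa$, $\delta$ and one of the profiles \eqref{profiles}, and let
$f^\eps$ be any martingale solutions with $f_0=\mu$. Given
$\psi\in C_c^\infty((0,T)\times\D)$, let $\varphi$ solve
\begin{equation}\label{dual}
 \partial_t\varphi+v\cdot\nabla_x\varphi+\cL\varphi=-\psi,\qquad
 \varphi(T)=0,\qquad |\varphi|\le C(1+|v|^2).
\end{equation}
As $\eps\to0$, the variable $\eps^{-1/2}\int_0^T\!\int_\D(f^\eps-\mu)\psi$
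converges in law to a centred Gaussian with variance
$\int_0^T\mathcal V_\mu(\varphi(t))\,dt$.
\end{theorem}

By Remark \ref{example}, removing the regularisations afterwards yields
the linear fluctuating Boltzmann equation of \cite{BZ,FU}, with zero
initial datum.

The closest earlier existence result is that of Punshon-Smith and Smith
\cite{PS}, who construct renormalized martingale solutions of the
Boltzmann equation with a random external force. Their noise is linear in
$f$ and unrelated to the collisions. Duong, He and Wu \cite{DHW} treat
collisional noise for the spatially homogeneous Landau equation, with a
regularised coefficient and small Gaussian noise of finite rank. For the
Dean--Kawasaki equation, white noise is incompatible with function-valued
solutions \cite{KLR}, whereas correlated noise leads to a well-posed
problem \cite{FG}. A cutoff of the square root at a level tied to the
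noise strength, as in ($C_G$--3), is used for that equation in
\cite{DKP}, where the Laplacian absorbs the noise. We know of no previous
existence theorem in the continuum for the nonlinear, spatially
inhomogeneous Boltzmann equation with collision noise.

The main obstacle is that the weak compactness used in \cite{DL} does not
identify the limit of $G(f_n)$, which depends nonlinearly on four point
values of $f_n$. Integration over $(v_*,\sigma)$ does not remove the
oscillations of such expressions, as the identity
$e^{i\xi\cdot v'}e^{i\xi\cdot v_*'}e^{-i\xi\cdot v_*}=e^{i\xi\cdot v}$
shows. We therefore need strong compactness. For the deterministic
equation, Lions \cite{Li} proved that it propagates from the initial
data. The noise, however, transfers oscillations between velocities, at a
rate that grows with the local density. That density is merely
integrable, so Gronwall's inequality is not available.

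We compare $f$ with a small Galilean translate $g$, which is driven by the
same noise. Velocity averaging shows that $f$ and $g$ have nearly the same
gain term and collision frequency. As a result the collision operator
\emph{dissipates} the Hellinger-type quantity $(f-g)^2/(f+g)$. The rate of
dissipation involves the same unbounded weight as the It\^o correction,
and ($C_G$--3) makes the dissipation the larger of the two. The
collisions at which this comparison cannot be made are controlled by the
entropy dissipation.

Section \ref{sec:prelim} collects notation and the estimates of $G$. A
truncated problem is solved in Section \ref{sec:trunc}. The averaging
result is proved in Section \ref{sec:avg} and turned into strong
compactness in Section \ref{sec:strong}. Theorems \ref{thm1} and
\ref{thm2} are proved in Section \ref{sec:limit}, and Theorem \ref{thm3}
in Section \ref{sec:clt}.

\section{Preliminary material}\label{sec:prelim}

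\subsection{Collisions}
We write $\mathbf f=(f,f_*,f',f_*')$, $a_f=ff_*$ and $b_f=f'f_*'$, and
$|\mathbf f|$ denotes the maximum norm on $\R^4$. The elements of
$\Gamma$ preserve $dc$, $B$ and $\cK_r$, and they permute the four
velocities transitively. Consequently,
\begin{equation}\label{adjoint}
 \Delta^*j=\int\bigl(j\circ\iota_2+j\circ\iota_1\iota_2-j-j\circ\iota_1
 \bigr)\,dv_*\,d\sigma .
\end{equation}
We will use two elementary inequalities familiar from \cite{DL}:
\begin{equation}\label{elem}
 b_f\le Ka_f+\frac{\fd_f}{\log K}\quad(K>1),\qquad
 f\log f+|v|f+e^{-|v|}\ge0 .
\end{equation}
The second bounds $\int f|\log f|$ in terms of mass, energy and entropy.

Put $S=\Omega\times(0,T)\times\D$, $S_N=S\cap\{|v|\le N\}$ and
$\widehat S=\Omega\times(0,T)\times\cC$. These carry the product
measures, so integrals over them include the expectation. We also view
$\cK_r$ as a subset of $\widehat S$, of finite measure. For $p\ge0$ on
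$S$, the set
\[
 \cG_r(p)=\cK_r\cap\{|\mathbf p|\le r\}\subset\widehat S
\]
is $\Gamma$-invariant, and Chebyshev's inequality gives
\begin{equation}\label{cheb}
 \operatorname{meas}\bigl(\cK_{r_0}\setminus\cG_r(p)\bigr)
 \le C_{r_0}\|p\|_{L^1(S)}/r,\qquad r\ge r_0 .
\end{equation}

\subsection{Stochastic integrals}
We use the standard calculus in \cite{IW}. Integrals depending on
$(x,v)$ are taken in jointly measurable versions \cite{SY}. Let
$\fH=L^2(Z)$. For predictable $\Phi$ with paths in $L^2(0,T;\fH)$, the
integral $\int_0^t\Phi\,d\cM$ is a local martingale. In both cases its
predictable bracket is $\int_0^t\|\Phi\|_\fH^2\,ds$. Stopping the bracket
at the level $\alpha^3$ gives
\begin{equation}\label{leng}
 P\Bigl(\sup_t\Bigl|\int_0^t\Phi\,d\cM\Bigr|>\alpha\Bigr)
 \le\alpha+P\bigl(\|\Phi\|^2_{L^2(0,T;\fH)}>\alpha^3\bigr).
\end{equation}
If $dX=q\,dt+\Phi\,d\cM$ in $\R$ or $\R^2$ and $\Psi\in C^2$, then
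It\^o's formula reads
\[
 d\Psi(X)=\bigl(\nabla\Psi(X)\cdot q+\cR_\Psi\bigr)\,dt+\Phi_\Psi\,d\cM,
\]
where
\begin{align*}
 &\text{(P)}&\Phi_\Psi&=\Psi(X_-+\Phi)-\Psi(X_-),&
 \cR_\Psi&=\int_Z\bigl(\Phi_\Psi-\nabla\Psi(X_-)\cdot\Phi\bigr)\,dz,\\
 &\text{(G)}&\Phi_\Psi&=\nabla\Psi(X)\cdot\Phi,&
 \cR_\Psi&=\frac12\int_Z D^2\Psi(X)(\Phi,\Phi)\,dz .
\end{align*}
When applying it to $f^\sharp$, we take for $X$ the c\`adl\`ag right-hand
side of \eqref{mild}. Since $X_-=f^\sharp$ for a.e.~$(\omega,t)$, the two
may be interchanged in all integrands.

Fix an orthonormal basis $(e_i)$ of $\fH$. We regard $\cM$ as a random
element of a Polish space. It consists of the processes
$\cM_i(t)=\int_0^te_i\,d\cM$, each in the Skorokhod space, and in case
(P) also of the underlying point measure, with the vague topology. The
next lemma is a version of a well-known argument, cf.~\cite{Be,DGT}.

\begin{lemma}[stability of stochastic integrals]\label{lem:int}
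Fix $t\in[0,T]$.

(a) The integral $\int_0^t\Phi\,d\cM$ is a limit in probability of
measurable functions of $(\Phi,\cM)$ that do not depend on the filtered
probability space.

(b) Let $\cM^n$, $\cM$ be noises and $\Phi_n$, $\Phi$ predictable
integrands, each pair relative to its own filtration. If $\cM^n\to\cM$
a.s.~and $\Phi_n\to\Phi$ in $L^2(0,T;\fH)$ a.s., then
$\int_0^t\Phi_n\,d\cM^n\to\int_0^t\Phi\,d\cM$ in probability.
\end{lemma}

\begin{proof}
Divide $(0,T]$ into $j$ equal intervals. Let $P_j\Phi$ vanish on the
first one. On each of the others, let it be the mean of $\Phi$ over the
preceding interval, projected onto the span of $e_1,\dots,e_j$. The
operators $P_j$ are contractions of $L^2(0,T;\fH)$ and tend strongly to
the identity. The integral of $P_j\Phi$ is a finite sum of continuous
linear functionals of $\Phi$ times increments of the $\cM_i$. Thus (a)
follows from \eqref{leng}.

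In (b), these sums converge a.s.~for fixed $j$, because a fixed time is
a.s.~not a jump time. Moreover,
$\|\Phi_n-P_j\Phi_n\|\le2\|\Phi_n-\Phi\|+\|\Phi-P_j\Phi\|$. Apply
\eqref{leng}, and let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{The noise coefficient}
For $1\le k<\infty$, introduce the $\Gamma$-invariant cutoff
\[
 \zeta_k(f)=\one_{\cK_k}\min\bigl\{1,(2-|\mathbf f|/k)^+\bigr\},
\]
and let $\zeta_\infty=1$. With
$m_f=\eps\theta_f\chi_{Ba_f/2\eps}\in L^2(0,\infty)$, define
\[
 G_k(f)=\Delta^*[\kappa\,\zeta_k(f)\,m_f],\qquad
 \cI_k(f)=\|G_k(f)\|_\fH^2/f .
\]
Where $f=0$ we have $G_k(f)=0$, and we put $\cI_k(f)=0$. Define
$Q_k^\pm$, $Q_k$ and $D_k$ by replacing $B$ with $\zeta_k(f)B$.

Let $\bar\kappa$ be a kernel of either sign and let
$m:\cC\to L^2(0,\infty)$. At each $(x,v)$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{schur}
 \Bigl\|\int\bar\kappa(y,c)\,m(c)\,dv_*\,d\sigma\Bigr\|_\fH^2
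 \le\Bigl(\sup_y\int|\bar\kappa|\,dv_*\,d\sigma\Bigr)
 \int\Bigl(\int|\bar\kappa|\,dy\Bigr)\|m\|^2\,dv_*\,d\sigma .
\end{equation}

\begin{lemma}[size of the noise]\label{lem:size}
For $f\ge0$ and $1\le k\le\infty$,
\begin{align}
 \cI_k(f)&\le4\lambda\int\one_{\cK_R}\zeta_k(f)\,B\,
 \frac{\delta(a_f+b_f)}{f\vee\delta}\,dv_*\,d\sigma,\label{Ipoint}\\
 \int_\D\cI_k(f)&\le C_d\,\varrho\,\|f\|_{L^1}+16\lambda D_k(f).
 \label{Iint}
\end{align}
In case (P),
\begin{equation}\label{jump}
 |G_k(f;z)|\le2\lambda f\le f/2 .
\end{equation}
\end{lemma}

\begin{proof}
By ($C_G$--2), $\sum_{\iota\in\Gamma}\|m_f\circ\iota\|^2\le
\eps\Lambda^2B(a_f+b_f)\theta_f^2$. Apply \eqref{schur} to the four terms
in \eqref{adjoint} and use $\theta_f^2\le f/(f\vee\delta)$ to obtain
\eqref{Ipoint}. By \eqref{elem} with $K=e$, we have
$a_f+b_f\le4a_f+\fd_f$, so the fraction in \eqref{Ipoint} is at most
$4\delta f_*+\fd_f$. Since $B\le R$ and $|v|\le R$ on $\cK_R$, this gives
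\eqref{Iint}. In case (P), $G_k(f;z)$ is a sum of two nonnegative and two
nonpositive terms, each of size at most $\eps\Xi f/\delta\le\lambda f$.
\end{proof}

For $f,g\ge0$, put $\bar f=(f+g)/2$ and $\eta=(f-g)/(f+g)$, with $\eta=0$
where $\bar f=0$. As above, $\bfeta=(\eta,\eta_*,\eta',\eta_*')$.

\begin{lemma}[relative increments]\label{lem:incr}
At each collision, and for every real $\alpha$ with $|\alpha|\le|\bfeta|$,
\[
 \|(1-\alpha)m_f-(1+\alpha)m_g\|^2
 \le32\,\eps\Lambda^2B\,a_{\bar f}\,\theta_{\bar f}^2\,|\bfeta|^2 .
\]
\end{lemma}

\begin{proof}
Each component of $\mathbf f$ lies between $1-|\bfeta|$ and $1+|\bfeta|$
times that of $\bar{\mathbf f}$, and $|\bfeta|\le1$. Hence
$|\theta_f-\theta_{\bar f}|\le|\bfeta|\theta_{\bar f}$ and
$|\sqrt{a_f}-\sqrt{a_{\bar f}}|\le|\bfeta|\sqrt{a_{\bar f}}$. With
$\gamma=\Lambda\theta_{\bar f}(\eps Ba_{\bar f}/2)^{1/2}$, condition
($C_G$--2) gives $\|m_{\bar f}\|\le\gamma$ and
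$\|m_f-m_{\bar f}\|\le3|\bfeta|\gamma$. The same bound holds for $g$.
Therefore
\[
 \bigl\|(1-\alpha)(m_f-m_{\bar f})-(1+\alpha)(m_g-m_{\bar f})
 -2\alpha m_{\bar f}\bigr\|\le8|\bfeta|\gamma .\qedhere
\]
\end{proof}

\section{A well-posed truncated SPDE}\label{sec:trunc}

By a \emph{$k$-solution} we mean a solution in the sense of Definition
\ref{def} with $Q_k$, $G_k$, $D_k$ in place of $Q$, $G$, $D$. Thus an
$\infty$-solution is a martingale solution.

\begin{lemma}[approximate solutions]\label{lem:approx}
If $k<\infty$ and $f_0$ is bounded, a $k$-solution exists on any filtered
probability space carrying a noise.
\end{lemma}

\begin{proof}
\textit{Step 1 (existence and sign).}
For signed $f$, evaluate the coefficients at $f^+$. Lemma \ref{lem:incr}
with $\alpha=0$ and the inequality
$\theta_{\bar f}|\bfeta|\le|\mathbf f-\mathbf g|/2\delta$ show that
$\mathbf f\mapsto m_f$ is locally Lipschitz. Hence $\zeta_k(f)m_f$ and
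$\zeta_k(f)B(b_f-a_f)$ are bounded Lipschitz functions of $\mathbf f$,
uniformly in $c$, and they vanish outside $\cK_k$. By \eqref{schur} and
$\Gamma$-invariance, the maps $Q_k:L^2(\D)\to L^2(\D)$ and
$G_k:L^2(\D)\to L^2(\D;\fH)$ are Lipschitz. It\^o's isometry and Picard
iteration give a unique predictable $f\in L^2(S)$ that satisfies the
truncated form of \eqref{mild}. For $|v|>k$ we have $f^\sharp=f_0$.

Apply It\^o's formula to the cube of the negative part of $f^\sharp$.
Where $f\le0$, we have $G_k=0$ and $Q_k\ge0$. By \eqref{jump}, a positive
value remains positive after a jump. So the martingale and correction
terms vanish and the drift is nonpositive, which proves $f\ge0$.

\smallskip
\textit{Step 2 (conservation laws).}
Multiply the equation by $\varphi^\sharp$, where $\varphi$ is $v$,
$|v|^2$ or a smooth function of $(t,x)$, and integrate over $\D$. The
stochastic Fubini theorem applies, as the coefficients are bounded and
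supported in $|v|\le k$. Since $\Delta\varphi=0$, the collision term and
the noise both drop out. This gives (ii), with equality for the energy.

\smallskip
\textit{Step 3 (entropy).}
Use $\Psi(p)=(p+\alpha)\log(p+\alpha)$, $0<\alpha<1/2$, and integrate
over $|v|\le k$. The integrand $\Phi_\Psi$ is bounded in $\fH$, since
$G_k=0$ where $f\ge2k$. We have $\cR_\Psi\le\cI_k(f)^\sharp$, by
\eqref{jump} in case (P). By symmetry,
\[
 \int_\D Q_k(f)\Psi'(f)
 =-\frac14\int_\cC\zeta_k(f)B\,(b_f-a_f)
 \log\frac{b_{f+\alpha}}{a_{f+\alpha}}
 =-\frac14\int_\cC\zeta_k(f)B\,\fd_{f+\alpha}
 +O_k(\alpha|\log\alpha|).
\]
Take expectations and let $\alpha\to0$. Fatou's lemma yields
\[
 E\,H(f(t))+E\int_0^tD_k(f)\,ds
 \le H(f_0)+E\int_0^t\!\!\int_\D\cI_k(f).
\]
The right-hand side is finite by \eqref{Ipoint}, and \eqref{Iint} now
gives (iii).
\end{proof}

\section{Stochastic velocity averaging}\label{sec:avg}

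In this section and the next two, $f_n$ is a sequence of $k_n$-solutions,
where $k_n\to\infty$ and $k_n=\infty$ is allowed. The data are
$f_{0,n}=f_0\wedge k_n$. We assume one of the following:
\begin{itemize}
\item[(F)] the noise parameters do not depend on $n$;
\item[(V)] $\lambda_n+\varrho_n\to0$.
\end{itemize}
By taking a product, we place all the $f_n$ on one probability space.
Write $\zeta_n$, $Q_n^\pm$, $Q_n$, $G_n$, $\cI_n$ for the truncated
coefficients at $f_n$. Since $H(f_{0,n})\le H(f_0)$, Definition
\ref{def}, \eqref{elem} and \eqref{Iint} imply
\begin{equation}\label{bounds}
 \int_Sf_n(1+|v|^2+|\log f_n|)
 +\int_{\widehat S}\zeta_nB\,\fd_{f_n}+\int_S\cI_n\le C .
\end{equation}
In case (V), $\int_S\cI_n\to0$. Also, for each $r$,
\begin{equation}\label{zeta}
 \zeta_n=1\ \text{ on }\cG_r(f_n)\quad\text{for all large }n .
\end{equation}

For $h=(h_1,h_2)\in\R^{2d}$, define the Galilean translation
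\[
 \tau_hf(t,x,v)=f(t,x+h_1+th_2,v+h_2),\quad\text{so that}\quad
 (\tau_hf)^\sharp=f^\sharp(t,x+h_1,v+h_2).
\]
On functions of $c$, it shifts $v_*$ by $h_2$ as well. It preserves $B$
and commutes with $\Gamma$ and $\Delta^*$. Fix any sequence $h_n\to0$
with $|h_n|\le1$, and put $g_n=\tau_{h_n}f_n$. A tilde will denote the
translate by $\tau_{h_n}$ of any other quantity. The pair
$(g_n,\tilde\zeta_n)$ also satisfies \eqref{bounds} and \eqref{zeta}.

\subsection{Additional a priori estimates}
The first lemma is the usual consequence of the entropy bounds, as in
\cite{DL}.

\begin{lemma}[uniform integrability]\label{lem:ui}
For each $N$, the functions
\[
 W_n^N=\one_{\{|v|\le N\}}B\Bigl(f_{n,*}+\frac{\zeta_nb_{f_n}}{1+f_n}\Bigr)
\]
are bounded in $L^1(\widehat S)$ and equi-integrable. For any sequence
$p_n\ge0$ that is bounded in $L^1(S)$,
\begin{equation}\label{bad}
 \lim_{r\to\infty}\sup_n\int_{\widehat S\setminus\cG_r(p_n)}W_n^N=0 .
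\end{equation}
The same holds for the functions $\widetilde W_n^N$ formed with
$(g_n,\tilde\zeta_n)$.
\end{lemma}

\begin{proof}
Consider first $\one_{\{|v|\le N\}}Bf_{n,*}$. Its integral over
$\{|v_*|>r\}$ is uniformly small for large $r$, by ($C_B$) and the energy
bound. Its integral over
$\{|v_*|\le r\}\cap\{B\vee f_{n,*}>K\}$ is at most
\[
 C\int_{|w|\le N+r}\int B(w,\sigma)
 \Bigl(\one_{\{B>K\}}+\frac1{\log K}\Bigr)\,d\sigma\,dw,
\]
which tends to zero as $K\to\infty$. What remains is bounded by $K^2$ and
supported in a fixed $\cK_{r_0}$. So this sequence is bounded in $L^1$,
equi-integrable, and uniformly small in $L^1$ outside $\cK_{r_0}$ for
large $r_0$. By \eqref{elem},
\[
 W_n^N\le(K+1)\one_{\{|v|\le N\}}Bf_{n,*}+\zeta_nB\fd_{f_n}/\log K
\]
for every $K>1$, so $W_n^N$ has the same three properties. With
\eqref{cheb}, they imply \eqref{bad}. Only \eqref{bounds} was used, so the
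argument applies to $g_n$.
\end{proof}

We next need a temporal translation estimate of order $1/2$. An estimate
of this kind, in a negative Sobolev norm, is used in \cite{KKM} to prove
tightness for kinetic SPDEs. Here we translate along characteristics,
which lets us work in $L^1$.

\begin{lemma}[estimates along characteristics]\label{lem:time}
Let $\ell_n=\log(1+f_n^\sharp)$. For each $N$ and $0<s<1\wedge T$,
\begin{align}
 E\int_{|v|\le N}\esssup_t\ell_n\,dx\,dv&\le C_N,\label{sup}\\
 E\int_0^{T-s}\!\!\int_{|v|\le N}|\ell_n(t+s)-\ell_n(t)|\,dx\,dv\,dt
 &\le C_N\sqrt s .\label{time}
\end{align}
\end{lemma}

\begin{proof}
For $\Psi(p)=\log(1+p)$, both $|\cR_\Psi|$ and $\|\Phi_\Psi\|_\fH^2$ are
at most $\cI_n^\sharp$. In case (P) this follows from \eqref{jump} and
$(1+f/2)^2\ge2f$. The remaining drift $Q_n/(1+f_n)$ is bounded in
$L^1(S_N)$ by Lemma \ref{lem:ui}. Doob's inequality gives \eqref{sup}. In
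\eqref{time}, the drift contributes at most $C_Ns$. The martingale
contributes at most $C_N(s\int_S\cI_n)^{1/2}$, by the Cauchy--Schwarz
inequality and It\^o's isometry.
\end{proof}

\subsection{Averages of the difference}
Fix $r\ge1$. Let $B_r=B\one_{\{B\le r\}}$, and let $L^2_r$ be the space
of square integrable functions of $v$ supported in $|v|\le r$. For
$p,q\in L^2_r$ and $|v|\le r$, set
\[
 A(p,q)=\int B_r\,p'q_*'\,dv_*\,d\sigma,\qquad
 L(p)=\int B_r\,p_*\,dv_*\,d\sigma .
\]
The compactness of the gain term is due to Lions \cite{Li}, and a proof by
Fourier transform is given in \cite{BD}. The qualitative form that we need
has a short proof.

\begin{lemma}[compactness of collision integrals]\label{lem:gain}
If $p_j\rightharpoonup0$ in $L^2_r$ and $q_j$ is bounded in $L^2_r$, then
$A(p_j,q_j)$, $A(q_j,p_j)$ and $L(p_j)$ tend to zero strongly in $L^2_r$.
\end{lemma}

\begin{proof}
The operator $L$ is Hilbert--Schmidt. For $\varphi\in L^2_r$,
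\[
 \int A(p,q)\varphi\,dv=\iint p\,q_*\,\mathcal T\varphi\,dv\,dv_*,\qquad
 \mathcal T\varphi=\int B_r\,\varphi(v')\,d\sigma .
\]
Fix $w=v-v_*$. As a function of $(v+v_*)/2$, $\mathcal T\varphi$ is
obtained from $\varphi$ by the bounded Fourier multiplier
$\Theta(w,\xi)=\int B_r(w,\sigma)e^{i|w|\sigma\cdot\xi/2}\,d\sigma$. For
$w\ne0$, it tends to zero as $|\xi|\to\infty$. Indeed, since $d\ge2$,
this holds for smooth densities on the sphere by stationary phase, and
hence for integrable ones. Thus
$\int_{|w|\le2r}|\Theta(w,\xi)|^2\,dw\to0$.

If $\varphi_j\rightharpoonup0$ in $L^2_r$, then $\widehat\varphi_j\to0$
pointwise and boundedly. Plancherel's theorem now gives
$\mathcal T\varphi_j\to0$ in $L^2(\{|v|,|v_*|\le r\})$. So $\mathcal T$
and its adjoint are compact. It remains to note that $p_j\otimes q_j$ and
$q_j\otimes p_j$ converge weakly to zero.
\end{proof}

Write $f^{(r)}=(f\wedge r)\one_{\{|v|\le r\}}$.

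\begin{theorem}[stochastic velocity averaging]\label{thm:avg}
Let $p_n=f_n^{(r)}-g_n^{(r)}$. For every bounded $\varphi=\varphi(v)$,
\begin{equation}\label{avg}
 \int p_n\varphi\,dv\to0\quad\text{in }L^2(\Omega\times(0,T)\times\T^d).
\end{equation}
If $|q_n|\le r\one_{\{|v|\le r\}}$ on $S$, then $A(p_n,q_n)$,
$A(q_n,p_n)$ and $L(p_n)$ tend to zero in $L^1(S_r)$.
\end{theorem}

\begin{proof}
We use the frequency splitting of \cite{GLPS}. Extend $p_n$ by zero to
$t\in\R$, and put
\[
 p_n^\vartheta(t,x,v)=\frac1\vartheta\int_0^\vartheta
 p_n(t+s,x+sv,v)\,ds .
\]
Since $f\wedge r$ is a bounded Lipschitz function of $\log(1+f)$,
estimate \eqref{time} with $N=r+1$ gives
$E\|p_n-p_n^\vartheta\|_{L^2}^2\le C\sqrt\vartheta$ for small
$\vartheta$. For each $\omega$, the function $p_n^\vartheta$ is obtained
from $p_n$ by a Fourier multiplier in $(t,x)$ of modulus at most
$\min\{1,2/(\vartheta|\xi_0+\xi\cdot v|)\}$. The square of this quantity
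has integral at most $C/(\vartheta|\xi|)$ over $|v|\le r$. Hence the
spatial modes $|\xi|>J$ contribute at most
$C(\sqrt\vartheta+1/(\vartheta J))$ to the squared norm in \eqref{avg},
uniformly in $n$.

For a single mode, let $\psi=e^{-i\xi\cdot x}\varphi\one_{\{|v|\le r\}}$.
Then
\[
 \Bigl|\int_\D p_n\psi\Bigr|
 =\Bigl|\int_\D(f_n\wedge r)(\psi-\tau_{-h_n}\psi)\Bigr|
 \le r\|\psi-\tau_{-h_n}\psi\|_{L^1(\D)}\to0,
\]
uniformly in $(\omega,t)$. Letting $n\to\infty$, $J\to\infty$ and
$\vartheta\to0$, in this order, proves \eqref{avg}.

Let $(\varphi_j)$ be an orthonormal basis of $L^2_r$ consisting of
bounded functions. The norm $[p]=\sum_j2^{-j}|\int p\varphi_j\,dv|$
induces the weak topology on bounded sets. By Lemma \ref{lem:gain}, the
norms of $A(p,q)$, $A(q,p)$ and $L(p)$ tend to zero with $[p]$, uniformly
over $|p|,|q|\le r$. By \eqref{avg}, $[p_n(\omega,t,x,\cdot)]\to0$ in
measure. Bounded convergence gives the second assertion.
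\end{proof}

\begin{corollary}[common gain term and collision frequency]\label{cor}
Let $\bar u_n=\frac12(f_n^{(r)}+g_n^{(r)})$,
$A_n=A(\bar u_n,\bar u_n)$ and $L_n=L(\bar u_n)$. For $r\ge N$, set
\[
 \mathcal E(N,r,n)=\int_{S_N}\Bigl(\frac{|Q_n-A_n+f_nL_n|}{1+f_n}
 +\frac{|\widetilde Q_n-A_n+g_nL_n|}{1+g_n}\Bigr).
\]
Then $\lim_{r\to\infty}\limsup_{n\to\infty}\mathcal E(N,r,n)=0$ for every
$N$.
\end{corollary}

\begin{proof}
The two terms are treated alike, so consider the first. With
$u_n=f_n^{(r)}$, we have $u_n-\bar u_n=p_n/2$. By bilinearity and Theorem
\ref{thm:avg}, we may replace $A_n$ and $L_n$ by $A(u_n,u_n)$ and
$L(u_n)$. We are left with the integral over
$\widehat S\cap\{|v|\le N\}$ of
\[
 \frac{|\zeta_nBb_{f_n}-B_rb_{u_n}|}{1+f_n}
 +|\zeta_nBf_{n,*}-B_ru_{n,*}| .
\]
For large $n$ this vanishes on $\cG_r(f_n)$, by \eqref{zeta}. Elsewhere it
is at most $W_n^N+r^3\one_{\cK_{2r}\cap\{\zeta_n\ne1\}}$. The measure of
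the last set tends to zero as $n\to\infty$, by \eqref{zeta} and
\eqref{cheb}. Now use \eqref{bad}.
\end{proof}

\section{Strong compactness}\label{sec:strong}

\subsection{A truncated Hellinger distance}
For $N\ge1$ and $p,q\ge0$, let $\eta=(p-q)/(p+q)$,
$\varpi=N/(p+q+N)$ and
\begin{equation}\label{Psi}
 \Psi_N(p,q)=\frac{(p-q)^2}{p+q}-\frac{(p-q)^2}{p+q+N}
 =(p+q)\,\varpi\,\eta^2 .
\end{equation}
At the origin we set $\eta$, $\Psi_N$ and $\nabla\Psi_N$ equal to zero.
The function $\Psi_N$ is nondecreasing in $N$, and
$0\le\Psi_N\le N\wedge|p-q|$. The derivative of $(p+q)\varpi$ with
respect to $p+q$ is $\varpi^2$, so
\begin{equation}\label{dPsi}
\begin{gathered}
 |\partial_p\Psi_N|,\ |\partial_q\Psi_N|\le5\varpi\le\frac{5N}{1+p+q},\\
 (\partial_p+\partial_q)\Psi_N=(2\varpi^2-4\varpi)\eta^2
 \le-2\varpi^2\eta^2,\qquad
 (p\partial_p+q\partial_q)\Psi_N=(p+q)\varpi^2\eta^2 .
\end{gathered}
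\end{equation}
Both fractions in \eqref{Psi} are convex. For an increment
$(\dot p,\dot q)$, the first of them exceeds its linear Taylor polynomial
by exactly
\begin{equation}\label{bregman}
 \frac{\bigl((1-\eta)\dot p-(1+\eta)\dot q\bigr)^2}{p+q+\dot p+\dot q}.
\end{equation}

The following estimate is the core of the paper.

\begin{theorem}[stability under translations]\label{thm:stab}
We have $\|f_n-g_n\|_{L^1(S)}\to0$.
\end{theorem}

\begin{proof}
We drop the index $n$ from $f$ and $g$, and use $\bar f$, $\eta$,
$\bfeta$ as in Lemma \ref{lem:incr}. Fix $r\ge N\ge1$ and put
$\cG=\cG_N(f+g)$. For $t\in(0,T)$, a superscript $t$ restricts a domain
to times in $(0,t)$. Define the finite quantity
\[
 \mathcal A=\int_{\cG^t}B\,(a_{\bar f}+b_{\bar f})\,|\bfeta|^2 .
\]

\textit{Step 1 (It\^o's formula).}
For a.e.~$(x,v)$, the pair $(f^\sharp,g^\sharp)$ is driven by one and the
same noise, with drift $(Q_n,\widetilde Q_n)^\sharp$ and integrand
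$(G_n,\widetilde G_n)^\sharp$. We claim that, for a.e.~$t$,
\begin{equation}\label{ito}
 E\int_{|v|\le N}\Psi_N(f,g)(t)\le\|f_{0,n}-\tau_{h_n}f_{0,n}\|_{L^1}
 +\mathrm I+\mathrm{II},
\end{equation}
where the translation of the datum is taken at time zero, and
\[
 \mathrm I=\int_{S_N^t}\bigl(\partial_p\Psi_N\,Q_n
 +\partial_q\Psi_N\,\widetilde Q_n\bigr),\qquad
 \mathrm{II}=\int_{S_N^t}\frac{\one_{\{\bar f>0\}}}{\bar f}
 \bigl\|(1-\eta)G_n-(1+\eta)\widetilde G_n\bigr\|_\fH^2 .
\]
Apply It\^o's formula to $\Psi_N(p+\alpha,q+\alpha)$, $\alpha>0$. By
convexity, the second fraction in \eqref{Psi} can be discarded from the
correction term. By \eqref{bregman}, and \eqref{jump} in case (P), the
correction is therefore at most the integrand of $\mathrm{II}$, with
$\bar f$ and $\eta$ computed from $(f+\alpha,g+\alpha)$. This integrand
is bounded by $16(\cI_n+\widetilde\cI_n)$, uniformly in $\alpha\ge0$. The
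drift is dominated in $L^1(S_N)$, by \eqref{dPsi} and Lemma \ref{lem:ui}.
Since $\Psi_N$ is bounded, we may localise the martingale, take
expectations and integrate over $(x,v)$. Letting $\alpha\to0$ gives
\eqref{ito}.

\smallskip
\textit{Step 2 (the collisions dissipate).}
Replace $Q_n$ by $A_n-fL_n$ and $\widetilde Q_n$ by $A_n-gL_n$. Since
$A_n\ge0$, \eqref{dPsi} gives
\[
 \mathrm I\le5N\mathcal E(N,r,n)
 -2\int_{S_N^t}\varpi^2\eta^2\,(A_n+\bar fL_n).
\]
The integrands that define $A_n$ and $L_n$ are nonnegative, so we may
keep only the collisions in $\cG$. There $B_r=B$ and $\varpi\ge1/2$, and
$\bar u_n=\bar f$ at all four velocities. The last integral is thus at
least $\frac14\int_{\cG^t}B(a_{\bar f}+b_{\bar f})\eta^2$. By
$\Gamma$-invariance, $\eta^2$ can be replaced in this expression by its
mean over the four velocities, which is at least $|\bfeta|^2/4$. Hence
\begin{equation}\label{Iest}
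 \mathrm I\le5N\mathcal E(N,r,n)-\tfrac18\mathcal A .
\end{equation}

\smallskip
\textit{Step 3 (absorbing the noise).}
In case (V), $\mathrm{II}\le32\int_S\cI_n\to0$. In case (F), take $n$ so
large that $\zeta_n=\tilde\zeta_n=1$ on $\cG$. Since
$\widetilde G_n=\Delta^*[\tilde\kappa\tilde\zeta_nm_g]$, we can write
$(1-\eta)G_n-(1+\eta)\widetilde G_n=J_1+J_2+J_3$, where
\begin{align*}
 J_1&=(1-\eta)\Delta^*[\one_\cG\kappa\,m_f]
 -(1+\eta)\Delta^*[\one_\cG\kappa\,m_g],\\
 J_2&=(1+\eta)\Delta^*[\one_\cG(\kappa-\tilde\kappa)m_g],\\
 J_3&=(1-\eta)\Delta^*[\one_{\cG^c}\kappa\,\zeta_nm_f]
 -(1+\eta)\Delta^*[\one_{\cG^c}\tilde\kappa\,\tilde\zeta_nm_g].
\end{align*}
Expand $J_1$ by \eqref{adjoint}. To each of the four terms apply
\eqref{schur}, and then Lemma \ref{lem:incr} at the collision $\iota c$
with $\alpha=\eta(x,v)$. This gives
\[
 \|J_1\|_\fH^2\le256\,\lambda\delta\int\one_\cG\,B\,
 (a_{\bar f}+b_{\bar f})\,\theta_{\bar f}^2\,|\bfeta|^2\,dv_*\,d\sigma .
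\]
As $\delta\theta_{\bar f}^2\le\bar f$, condition ($C_G$--3) yields
\[
 2\int_{S_N^t}\|J_1\|_\fH^2/\bar f\le512\lambda\mathcal A
 \le\tfrac18\mathcal A .
\]
On $\cG$ we have $\|m_g\circ\iota\|^2\le C_N\bar f$ for all $\iota$.
Since $\kappa\in L^1(\cC\times\cC)$, \eqref{schur} and the continuity of
translations give
\[
 \int_{S_N}\|J_2\|_\fH^2/\bar f
 \le C_N\sup_t\|\kappa-\tilde\kappa\|_{L^1(\cC\times\cC)}\to0
 \quad\text{as }n\to\infty .
\]
The proof of \eqref{Ipoint} applies to both parts of $J_3$. As
$\delta/(f\vee\delta)\le(1+\delta)/(1+f)$, it gives
\[
 \int_{S_N}\|J_3\|_\fH^2/\bar f
 \le C\sup_n\int_{\widehat S\setminus\cG_N(f_n+g_n)}
 \bigl(W_n^{R+1}+\widetilde W_n^{R+1}\bigr)=:\gamma_N,
\]
with $C$ independent of $N$. By \eqref{bad}, $\gamma_N\to0$ as
$N\to\infty$. Using
$\|J_1+J_2+J_3\|^2\le2\|J_1\|^2+4\|J_2\|^2+4\|J_3\|^2$, we obtain
\begin{equation}\label{IIest}
 \mathrm{II}\le\tfrac18\mathcal A+4\gamma_N+o(1)
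 \quad\text{as }n\to\infty,
\end{equation}
uniformly in $t$. In case (V) this holds with $\gamma_N=0$.

\smallskip
\textit{Step 4 (conclusion).}
Insert \eqref{Iest} and \eqref{IIest} into \eqref{ito}. The terms
containing $\mathcal A$ cancel. The initial term tends to zero because
$f_{0,n}\to f_0$ in $L^1$. Integrate in $t$, and let $n\to\infty$ and
then $r\to\infty$. By Corollary \ref{cor}, for $N\ge N_0\ge1$,
\[
 \limsup_n\int_{S_{N_0}}\Psi_1(f_n,g_n)
 \le\limsup_n\int_{S_N}\Psi_N(f_n,g_n)\le4T\gamma_N .
\]
So the left-hand side vanishes. We have $\Psi_1(p,q)\ge(p-q)^2/(K^2+K)$
when $p+q\le K$, and the masses are bounded. Hence $f_n-g_n\to0$ in
measure on each $S_{N_0}$. The entropy and energy bounds in
\eqref{bounds} turn this into convergence in $L^1(S)$.
\end{proof}

\subsection{Tightness}

\begin{corollary}[tightness of the laws]\label{cor:tight}
The laws of $f_n$ are tight on $L^1((0,T)\times\D)$.
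\end{corollary}

\begin{proof}
Theorem \ref{thm:stab} applies to every subsequence and every $h_n\to0$,
and translations are continuous in $L^1(S)$ for each fixed $n$. It follows
that $\sup_n\|f_n-\tau_hf_n\|_{L^1(S)}\to0$ as $h\to0$. By
\eqref{bounds}, $\sup_n\|f_n-f_n^{(r)}\|_{L^1(S)}\to0$ as $r\to\infty$.
Together with \eqref{time}, these facts provide, for each $j$, a level $r$
and a mollifier $\rho$ on $\R\times\D$ such that
\[
 \sup_nE\bigl\|f_n^\sharp-\rho*(f_n^{(r)})^\sharp\bigr\|_{L^1((0,T)\times\D)}
 \le4^{-j}.
\]
The mollified functions lie in a deterministic compact set $C_j$. The set
of $p$ with $\operatorname{dist}(p,C_j)\le2^{-j}$ for all $j\ge j_0$ is
compact, and it contains $f_n^\sharp$ with probability at least
$1-2^{1-j_0}$. Finally, $f\mapsto f^\sharp$ is an isometry.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Almost sure representations}
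Let $\cM^n$ be the noise that drives $f_n$. By Corollary \ref{cor:tight}
and the theorems of Prokhorov and Skorokhod, we may pass to a subsequence
and change the probability space so that
\[
 (f_n,\cM^n)\to(f,\cM)\quad\text{almost surely}.
\]
The masses are bounded, so $f_n\to f$ in $L^1(S)$. Along a further
subsequence, $f_n\to f$ a.e.~on $S$.

For each $t$, the increments of $\cM^n$ after $t$ are independent of the
restriction of $(f_n,\cM^n)$ to $[0,t]$. This is a property of the joint
law. It passes to the limit, since $t$ is a.s.~not a jump time. Thus
$\cM$ is a noise relative to the augmented filtration generated by
$(f,\cM)$, and likewise for each $n$. A predictable representative of $f$
is given by $\limsup_jj\int_{(t-1/j)^+}^tf\,ds$, and the same formula
applies to $f_n$. By Lemma \ref{lem:int}(a), the new $f_n$ are again
$k_n$-solutions. In particular, all the estimates above remain valid.

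\subsection{Convergence of the coefficients}
Let $G^\infty=G(f)$ in case (F), and $G^\infty=0$ in case (V).

\begin{lemma}[convergence along characteristics]\label{lem:coef}
We have $Q^\pm(f)/(1+f)\in L^1(S_N)$ for all $N$. Along a subsequence,
for a.e.~$(\omega,x,v)$,
\[
 (Q_n^\pm)^\sharp\to Q^\pm(f)^\sharp\ \text{ in }L^1(0,T),\qquad
 G_n^\sharp\to(G^\infty)^\sharp\ \text{ in }L^2(0,T;\fH).
\]
\end{lemma}

\begin{proof}
Since $\Gamma$ preserves null sets, $\mathbf f_n\to\mathbf f$ and
$\zeta_n\to1$ a.e.~on $\widehat S$. By Lemma \ref{lem:ui} and Vitali's
theorem, $W_n^N$ converges in $L^1(\widehat S)$ to a limit $W^N$, and
\begin{equation}\label{conv1}
 \frac{Q_n^\pm}{1+f_n}\to\frac{Q^\pm(f)}{1+f}\quad\text{in }L^1(S_N).
\end{equation}
We also claim that
\begin{equation}\label{conv2}
 \frac{G_n}{1+f_n}\to\frac{G^\infty}{1+f}\quad\text{in }L^2(S;\fH).
\end{equation}
In case (V) this follows from $\int_S\cI_n\to0$. In case (F),
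\eqref{schur} bounds the squared norm of the difference by
\[
 4\Xi\sum_{\iota\in\Gamma}\int_{\cK_R}
 \Bigl\|\frac{\zeta_n\,m_{f_n}\circ\iota}{1+f_n}
 -\frac{m_f\circ\iota}{1+f}\Bigr\|^2 .
\]
The integrand tends to zero a.e.~and is at most $C(W_n^R+W^R)$, so
Vitali's theorem applies again.

It remains to remove the denominators. Put $X_n=\esssup_tf_n^\sharp$ and
$X=\esssup_tf^\sharp\le\liminf_nX_n$. By \eqref{sup} and Fatou's lemma,
the set $\{X_n\vee X>K\}$ has measure at most $C_N/\log K$ in
$\Omega\times\T^d\times\{|v|\le N\}$. Denote the two sides of
\eqref{conv1} by $q_n$ and $q$. Outside that set,
\[
 \int_0^T|Q_n^\pm-Q^\pm(f)|^\sharp\,dt
 \le\int_0^T\Bigl((1+K)|q_n-q|+\bigl(|f_n-f|\wedge K\bigr)q\Bigr)^\sharp
 \,dt .
\]
The right-hand side tends to zero in $L^1$. The left-hand side therefore
tends to zero locally in measure, and a.e.~along a subsequence. The same
argument, starting from \eqref{conv2}, applies to $G_n$.
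\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
For Theorem \ref{thm1}, let $f_n$ be given by Lemma \ref{lem:approx} with
$k_n=n$. This is case (F). For Theorem \ref{thm2}, take $k_n=\infty$.
This is case (V), and tightness is Corollary \ref{cor:tight}.

For a.e.~$(x,v)$, Lemmas \ref{lem:coef} and \ref{lem:int}(b) allow us to
pass to the limit in every term of \eqref{mild}. We obtain
\[
 f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp\,ds+\int_0^t(G^\infty)^\sharp\,d\cM
 \quad\text{a.e.~on }S,
\]
with the integrability required in Definition \ref{def}(i).

The energy bound implies $(1+|v|)f_n\to(1+|v|)f$ in $L^1(S)$. Hence the
continuity equation and the conservation of mass and momentum pass to the
limit. The energy inequality follows from Fatou's lemma. Along a
subsequence and for a.e.~$t$, we have $f_n(t)\to f(t)$ a.e.~and
$E\int|v|f_n(t)\to E\int|v|f(t)$. Apply Fatou's lemma to the nonnegative
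functions $f_n\log f_n+|v|f_n+e^{-|v|}$ and $\zeta_nB\fd_{f_n}$, noting
that $\fd_f$ is lower semicontinuous in $\mathbf f$. This gives
\eqref{entropy}, with $\lambda=\varrho=0$ in case (V). Theorem \ref{thm1}
is proved.

In case (V), $f^\sharp$ is absolutely continuous in $t$ for
a.e.~$(\omega,x,v)$, and
$\partial_t\log(1+f^\sharp)=(Q(f)/(1+f))^\sharp$. By Lemma
\ref{lem:coef}, $Q^\pm(f)/(1+f)$ is a.s.~locally integrable. Integration
against a test function gives the renormalized equation, and proves
Theorem \ref{thm2}.\qed

\section{Fluctuations around equilibrium}\label{sec:clt}

Write $\jv^2=1+|v|^2$. We first check that \eqref{dual} has a solution.
Let $\nu=\int B\mu_*\,dv_*\,d\sigma\le C\jv$ and
\[
 \mathcal S^\pm\varphi=\int B\mu_*(\varphi'+\varphi_*'\pm\varphi_*)
 \,dv_*\,d\sigma,\qquad\text{so that}\quad\cL=\mathcal S^--\nu .
\]
Conservation of energy gives $\mathcal S^+\jv^2\le(\nu+C)\jv^2$. Expand
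$\varphi$ in a Duhamel series along characteristics, with damping $\nu$.
It is dominated term by term by the series with $\mathcal S^+$ and
$|\psi|$, whose partial sums lie below the supersolution
$\|\psi\|_\infty e^{(C+1)(T-t)}\jv^2$. So the series converges to a
solution. It is unique because $\cL$ is symmetric and nonpositive in
$L^2(\mu\,dv)$.

\begin{proof}[Proof of Theorem \ref{thm3}]
We control the nonlinear terms by the relative entropy, as in the
deterministic linearised limit of \cite{BGL}. Write $f=f^\eps=\mu F$ and
$\mathfrak h(F)=F\log F-F+1$. Here $\lambda$ and $\varrho$ are $O(\eps)$.
By Definition \ref{def}(ii),
$\int_\D\mu\,\mathfrak h(F)\le H(f)-H(\mu)$. Thus \eqref{entropy} and
\eqref{Iint} give
\begin{equation}\label{rel}
 \int_S\mu\,\mathfrak h(F)+\int_{\widehat S}B\fd_f
 +\int_S\cI_\infty(f)\le C\eps .
\end{equation}

\textit{Step 1 (linearising the drift).}
Put $V^2=8|\log\eps|$ and
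\[
 \beta(F)=\frac{2(F-1)}{F+1},\qquad
 \mathfrak e(F)=F-1-\beta(F)=\frac{(F-1)^2}{F+1}\le2\mathfrak h(F).
\]
For $|v|>V$, use $\mathfrak e(F)\le1+F$ and Young's inequality
$F\jv^2/4\le\mathfrak h(F)+e^{\jv^2/4}$. Together with \eqref{rel}, this
shows that
\begin{equation}\label{weighted}
 \int_S\mu\jv^2\,\mathfrak e(F)\le C\eps|\log\eps| .
\end{equation}
Let $\Sigma$ be the sum of $\mathfrak e(F)$ over the four velocities. At
every collision,
\[
 |\beta'(F)(b_F-a_F)-\Delta\beta(F)|\le C(\Sigma+\fd_F),
\]
where $\beta'(F)=4/(1+F)^2$ is the derivative of $\beta$. If all four
values of $F$ lie in $[1/2,2]$, this is Taylor's formula at $(1,1,1,1)$.
Otherwise $1+F_*\le C\Sigma$, and by \eqref{elem} the left-hand side is
at most $8+16F_*+4\fd_F$. Multiplying by $B\mu\mu_*$ and integrating, we
get
\begin{equation}\label{lin}
 \int_S|\beta'(F)Q(f)-\mu\cL\beta(F)|\le C\eps|\log\eps| .
\end{equation}

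\textit{Step 2 (duality).}
Let $\Psi(p)=\mu\beta(p/\mu)$. Apply It\^o's formula to
$\Psi(f^\sharp)\varphi^\sharp$, which vanishes at $t=0$ and $t=T$, and
integrate over $|v|\le V$. For small $\eps$, this region contains the
supports of $\psi$ and $G(f)$. We have $|\Psi''(p)|\le C/p$, so
$|\cR_\Psi|\le C\cI_\infty(f)^\sharp$. Since $\cL$ is symmetric and
$\beta$ is bounded,
\[
 \Bigl|\int_{|v|\le V}\mu\bigl(\varphi\,\cL\beta(F)
 -\beta(F)\,\cL\varphi\bigr)\,dv\Bigr|
 \le C\int_{|v|>V}\mu\jv^4\,dv\le C\eps .
\]
Using \eqref{rel}--\eqref{lin} and the stochastic Fubini theorem, we
arrive at
\begin{equation}\label{duality}
 \int_0^T\!\!\int_\D(f-\mu)\psi
 =\int_0^T\Bigl(\int_\D G_\Psi\,\varphi\Bigr)\,d\cM
 +O(\eps\log^2\eps)\quad\text{in }L^1(\Omega).
\end{equation}
Here $G_\Psi=\beta'(F)G(f)$ in case (G), and
$G_\Psi=\Psi(f+G(f))-\Psi(f)$ in case (P).

\smallskip
\textit{Step 3 (the martingale).}
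By \eqref{jump} and Taylor's formula,
$\|G_\Psi-\beta'(F)G(f)\|_\fH^2\le C\lambda^2\cI_\infty(f)$, whose
integral is $O(\eps^3)$. By ($C_G$--2), for $\iota\in\Gamma$,
\[
 \frac1\eps\bigl\|\beta'(F)\,m_f\circ\iota-m_\mu\circ\iota\bigr\|^2
 \le CB\Bigl(\beta'(F)^2\bigl|\sqrt{a_f\circ\iota}-\sqrt{a_\mu}\bigr|^2
 +|\beta'(F)\theta_f-\theta_\mu|^2a_\mu\Bigr).
\]
On $\cK_R$, the right-hand side tends to zero in measure, by \eqref{rel}.
Along any sequence $\eps_n\to0$ we are in case (V), and it is at most
$C(1+W_n^R)$. Lemma \ref{lem:ui}, Vitali's theorem and \eqref{schur} give
\[
 \eps^{-1/2}\|G_\Psi-G(\mu)\|_{L^2(S;\fH)}\to0 .
\]
After division by $\sqrt\eps$, we may therefore replace $G_\Psi$ by
$G(\mu)$ in \eqref{duality}. The integrand
$\Phi^\eps=\eps^{-1/2}\int_\D G(\mu)\varphi$ is deterministic, with
squared norm $\int_0^T\mathcal V_\mu(\varphi)\,dt$. In case (G) its
integral is Gaussian. In case (P), \eqref{jump} gives
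$|\Phi^\eps|\le C\sqrt\eps$, so the characteristic function
\[
 s\mapsto\exp\int_0^T\!\!\int_Z
 \bigl(e^{is\Phi^\eps}-1-is\Phi^\eps\bigr)\,dz\,dt
\]
converges to that of the stated Gaussian law.
\end{proof}

\begin{remark}
The noise conserves mass, momentum and energy at every point $x$, and the
solutions of Lemma \ref{lem:approx} conserve the total energy exactly. For
\eqref{FB} we prove only the energy inequality, as in the deterministic
theory \cite{DL}, which is the special case $\kappa=0$. We make no
uniqueness claim. For $\kappa=0$ and hard spheres, non-uniqueness of
renormalized solutions has been announced in \cite{OA}. Finally, the
correlation length and the capacity constraint are removed only together
with, or after, the limit $\eps\to0$. At fixed $\eps$, the obstruction to
\eqref{formal} found in \cite{Wu1} remains.
\end{remark}

\end{document}
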